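# Multi-critical Higgs inflation at ξ = 1 in the axion–seesaw extension of the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical Higgs inflation has so far needed a non-minimal coupling ξ of about ten or more. The obstacle is the second scale derivative of the Higgs quartic coupling. In the Standard Model extended by three right-handed neutrinos and a KSVZ axion, we show that this derivative has a positive lower bound along the pure Higgs direction. A negative portal coupling removes the bound. The valley that leaves the electroweak vacuum then has a multi-critical point, where its quartic coupling and the first three scale derivatives vanish. Near this point we obtain inflation with ξ = 1 and an inflaton that is 68% Higgs, with $n_s\simeq0.970$, $r\simeq0.022$ and 56 e-folds. The electroweak vacuum is absolutely stable for the central top mass, and the Peccei–Quinn scale is about $2\times10^{10}$ GeV. Perturbative unitarity holds up to the Planck scale on every background. We use the tree-level potential improved by one-loop running, and assume that Planck-suppressed corrections to it are absent.

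## 1. Introduction

Salvio [1] showed that critical Higgs inflation (CHI) can be realized, with the central value of the top mass, in the Standard Model (SM) supplemented by three right-handed neutrinos and a KSVZ axion [2]. The attraction of CHI [3,4] is that it lowers the non-minimal coupling from $\xi\sim10^4$ [5] to $\xi\sim10$. This raises the flat-space unitarity cutoff $\bar M_{\rm Pl}/\xi$ [6].

Two difficulties remain.

- **The tensor amplitude.** The benchmark of [1], with $\xi\sim10$ [7], has $r=0.047$, whereas the present limit is $r<0.034$ [8]. One can lower $r$ by increasing $\xi$ (see [9]) or by modifying gravity [10].
- **The cutoff.** Geller, Gutierrez-Lara, Kaiser and Steingasser [11] recently found that CHI, for which typically $\xi\sim30$, cannot satisfy electroweak data, CMB data and their unitarity criterion together.

Both difficulties come from the coefficient $b$ in $\lambda_H\simeq\lambda_0+b\ln^2(\mu/\mu_0)$. A monotonic potential needs $\lambda_0\ge b/16$ [4], and the SM gives $b\simeq2\times10^{-5}$. Ref. [11] lets new physics change $\lambda_0$, but keeps $b$ in its SM range.

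Here we show that the model of [1] can cancel $b$, and the next coefficient too, without any new field. This gives CHI at $\xi=1$ in agreement with current data. It requires two further tunings, one large neutrino Yukawa coupling, and a 32% singlet component in the inflaton.

Several ingredients are known. Flat directions of quartic potentials go back to [12]. Higgs–singlet valleys were studied in [13,14]. SMASH [15] reaches $\xi\lesssim1$ with an inflaton that is almost entirely singlet, so that SM loops hardly affect it. Cancellations in the β-function of a weakly coupled singlet inflaton were used in [16]. What is new here, to our knowledge, is the cancellation of the top and gauge contributions through third order for a mostly Higgs inflaton.

Sections 2–4 give the model, the data and the renormalization group equations (RGEs). Section 5 finds the multi-critical point and connects it to the SM. Section 6 treats inflation, and Section 7 the cutoff and the limits of the calculation. The numbers follow from the displayed formulas by hand arithmetic, and we tabulate the intermediate values.

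## 2. The model

The extra fields are three neutrinos $N_i$, with Majorana masses $M_i$ and Yukawa matrix $Y$, a complex singlet $A$, and a vector-like quark $Q$ of mass $M_q=yf_a$. The couplings to curvature are $\xi_H|H|^2$ and $\xi_A|A|^2$. The scalar potential is

$$
V=\lambda_H(|H|^2-v^2)^2+\lambda_A(|A|^2-f_a^2)^2+\lambda_{HA}(|H|^2-v^2)(|A|^2-f_a^2). \tag{1}
$$

Unlike [1], we take $\lambda_{HA}<0$. We trade the three quartic couplings for $\lambda$, $m>0$ and $0<\theta<1$:

$$
\lambda_H=\lambda+\frac{m\theta}{2},\qquad \lambda_{HA}=-m(1-\theta),\qquad \lambda_A=\frac{m(1-\theta)^2}{2\theta}. \tag{2}
$$

Then $\lambda=\lambda_H-\lambda_{HA}^2/4\lambda_A$, and

$$
V=\lambda(|H|^2-v^2)^2+\lambda_A\Big[|A|^2-f_a^2-\frac{\theta}{1-\theta}(|H|^2-v^2)\Big]^2. \tag{3}
$$

The square bracket vanishes along a valley. For $|H|\ll f_a$ this valley is the SM Higgs direction, and $\lambda$ matches the SM quartic coupling at $M_A=2\sqrt{\lambda_A}f_a$. For $|H|\gg f_a$ it is

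$$
|H|^2=(1-\theta)\frac{\phi^2}{2},\qquad |A|^2=\theta\,\frac{\phi^2}{2},\qquad V=\frac{\lambda_I}{4}\phi^4,\qquad \lambda_I\equiv(1-\theta)^2\lambda . \tag{4}
$$

Thus $\theta$ is the singlet fraction of the inflaton. The transverse scalar has squared mass $m(1-\theta)\phi^2$.

## 3. Observational bounds

**Neutrinos.** We use the Casas–Ibarra parameterization [17] as written in [1], with $m_1=0$, $M_1=M_2\equiv M_N$ and complex angle $z=i\zeta$. It reproduces the light masses and mixings for every $\zeta$. The two non-zero eigenvalues of $Y^\dagger Y$ have sum and product

$$
\frac{M_N}{v^2}(m_2+m_3)\cosh2\zeta,\qquad \frac{M_N^2}{v^4}\,m_2m_3 .
$$

For $M_N=5\times10^{10}$ GeV and $\zeta\simeq4.6$, one eigenvalue is $\nu\simeq0.5$ and the other is of order $10^{-9}$. This is the familiar limit of approximate lepton number conservation [18].

**Axion.** We adopt the ranges used in [1]. One needs $f_a\gtrsim4\times10^8$ GeV, and the axion can be all of the dark matter for $2\times10^{10}\lesssim f_a/{\rm GeV}\lesssim9\times10^{10}$.

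**SM parameters.** We take $M_t=172.57$ GeV, $M_h=125.20$ GeV and $\alpha_s(M_Z)=0.1180$ [19]. The three-loop extrapolation of [20] then gives, at $1.22\times10^{19}$ GeV,

$$
g_1=0.615,\quad g_2=0.506,\quad g_3=0.487,\quad y_t=0.380,\quad \lambda_{\rm SM}=-0.010. \tag{5}
$$

**Inflation.** The amplitude is $P_R=(2.10\pm0.03)\times10^{-9}$ [21]. CMB data give $r<0.034$ at 95% CL and $n_s=0.9682\pm0.0032$, which becomes $0.9728\pm0.0029$ when DESI is added [8]. The running $dn_s/d\ln q$ is $-0.0045\pm0.0067$ according to Planck [21], and $0.0062\pm0.0052$ according to the ACT combined analysis [22].

## 4. Renormalization group equations

Set $\mu_0=10^{18}$ GeV and $s=\ln(\mu/\mu_0)/8\pi^2$, and let a prime denote $d/ds$. Write $a_i=g_i^2$ and $k=y_t^2$. Let $\nu_i$ be the eigenvalues of $Y^\dagger Y$ and $T$ their sum. Define

$$
G=\tfrac{9}{20}a_1+\tfrac94a_2,\qquad C=8a_3+\tfrac25a_1,\qquad W=\tfrac9{16}a_2^2+\tfrac9{40}a_1a_2+\tfrac{27}{400}a_1^2,\qquad \gamma=3k+T-G .
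$$

The one-loop RGEs of [1] become $a_i'=b_ia_i^2$, with $b_i=(\tfrac{41}{10},-\tfrac{19}{6},-\tfrac{19}{3})$, and

$$
\begin{aligned}
k'&=k\,(\gamma+\tfrac32k-C),\qquad \nu_i'=\nu_i(\gamma+\tfrac32\nu_i),\\
\lambda_H'&=W-3k^2-\textstyle\sum_i\nu_i^2+\tfrac12\lambda_{HA}^2+2\gamma\lambda_H+12\lambda_H^2,\\
\lambda_{HA}'&=\lambda_{HA}(\gamma+6\lambda_H+4\lambda_A+2\lambda_{HA}+3y^2),\\
\lambda_A'&=\lambda_{HA}^2+10\lambda_A^2+6y^2\lambda_A-3y^4 .
\end{aligned}\tag{6}
$$

We keep one large eigenvalue $\nu$. We also choose $M_q=10^9$ GeV, so that $y\simeq0.05$ and its contribution to (6) can be dropped. Appendix A then gives

$$
\begin{aligned}
\lambda'&=B+(2\gamma+6m\theta+12\lambda)\lambda,\qquad B\equiv W-3k^2-\nu^2+m^2,\\
m'&=m\,[(\gamma+6\lambda)(1+\theta)+m f(\theta)],\qquad f(\theta)\equiv11\theta-9+\frac2\theta,\\
\theta'&=(1-\theta)\,[(\gamma+6\lambda)\theta+m(4\theta-3)].
\end{aligned}\tag{7}
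$$

The function $f$ drives the mechanism. It is smaller than one for $0.3\le\theta\le0.6$. In that range $m^2$ and $\nu^2$ can nearly cancel in $B$ while $\nu^2$ grows faster than $m^2$. This can compensate the decrease of the top Yukawa coupling, which is the main source of $b$.

At $\mu_0$ we use

$$
a_1=0.360,\qquad a_2=a_3=0.262,\qquad k=0.173. \tag{8}
$$

The gauge couplings follow from (5), including the shift $-\frac{2}{3}\ln(\mu_0/M_q)/8\pi^2=-0.175$ of $1/a_3$ due to $Q$. We check below that $k$ corresponds to the central top mass.

## 5. Stability analysis

By (3), the electroweak vacuum is absolutely stable if $\lambda>0$ and $\lambda_A>0$ at all scales probed by the fields. We first find a point where $\lambda$ touches zero to fourth order, and then follow the flow down to the SM.

### 5.1 The multi-critical point

By (7), the conditions $\lambda=\lambda'=\lambda''=\lambda'''=0$ are equivalent to

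$$
\lambda=B=B'=B''=0. \tag{9}
$$

Let $R_k=k'/k$, $R_\nu=\nu'/\nu$ and $R_m=m'/m$. Then

$$
\begin{aligned}
B'&=W'-6k^2R_k-2\nu^2R_\nu+2m^2R_m,\\
B''&=W''-3k^2(4R_k^2+2R_k')-\nu^2(4R_\nu^2+2R_\nu')+m^2(4R_m^2+2R_m').
\end{aligned}\tag{10}
$$

When $\lambda=\lambda'=0$, the derivatives of the rates are

$$
R_k'=\gamma'+\tfrac32k'-C',\qquad R_\nu'=\gamma'+\tfrac32\nu',\qquad
R_m'=\gamma'(1+\theta)+\theta'\Big[\gamma+m\Big(11-\frac2{\theta^2}\Big)\Big]+m'f ,
$$

with $\gamma'=3k'+\nu'-G'$. The inputs (8) give $G=0.7515$, $G'=-0.2500$, $C=2.240$, $C'=-3.265$, $W=0.06858$, $W'=-0.02453$ and $W''=0.3435$.

We solve (9) in three steps.

1. The condition $B=0$ fixes $m^2=\nu^2+0.0212$.
2. For $0.32\le\theta\le0.33$, $B'$ then decreases with $\nu$, with slope about $-1.4$, and has one zero in $0.63<\nu<0.67$.
3. Along this curve of zeros, $B''$ changes sign:

| $\theta$ | $\nu$ | $(3k^2)''$ | $(\nu^2)''$ | $(m^2)''$ | $B''$ |
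|---|---|---|---|---|---|
| 0.32 | 0.6677 | 1.45 | 5.33 | 6.86 | $+0.43$ |
| 0.33 | 0.6367 | 1.46 | 4.29 | 4.81 | $-0.59$ |

A solution therefore exists by continuity. It lies at

$$
\theta=0.3236,\qquad \nu=0.6553,\qquad m=0.6713, \tag{11}
$$

that is, $\lambda_H=0.109$, $\lambda_{HA}=-0.454$ and $\lambda_A=0.475$. These couplings are perturbative. The nearest Landau pole, that of $\lambda_A$, is at $s\simeq0.2$, far above the Planck mass.

The solution is non-degenerate. The derivatives in the three steps are $2m$, $-1.4$ and about $-10^2$, and their product is the Jacobian of $(B,B',B'')$ with respect to $(m,\nu,\theta)$. This has two consequences.

- The first four Taylor coefficients of $\lambda_I$ in $\ln\mu$ can be set to any sufficiently small values by adjusting $(\lambda_H,\lambda_{HA},\lambda_A,\nu)$.
- Small changes in (8) move the point without removing it. The same holds, order by order, for higher-loop corrections that depend only on the running couplings. We have not computed these shifts. Their expansion parameter is $10\lambda_A/16\pi^2\simeq0.03$.

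The series in Appendix C gives

$$
B=11.74\,s^3+58.6\,s^4+\dots,\qquad \lambda=2.935\,s^4(1+4.42\,s+\dots). \tag{12}
$$

The leading coefficient is positive, so $\lambda$ has a minimum. In terms of $u=\ln(\mu/\mu_0)$,

$$
\lambda_I=3.46\times10^{-8}\,u^4\,(1+0.082\,u+\dots). \tag{13}
$$

This replaces the behavior $2\times10^{-5}u^2$ of ordinary CHI.

### 5.2 Running down to the Peccei–Quinn scale

Table 1 continues the solution of (6)–(7) by the quadrature described in Appendix C.

**Table 1.** Flow from the multi-critical point.

| $s$ | $\mu$/GeV | $k$ | $\nu$ | $m$ | $\theta$ | $B'$ | $B$ | $\lambda$ |
|---|---|---|---|---|---|---|---|---|
| 0 | $10^{18}$ | 0.1730 | 0.6553 | 0.6713 | 0.3236 | 0 | 0 | 0 |
| −0.03 | $9\times10^{16}$ | 0.1815 | 0.6287 | 0.6515 | 0.3429 | 0.027 | −0.0003 | $2.1\times10^{-6}$ |
| −0.06 | $9\times10^{15}$ | 0.1911 | 0.6040 | 0.6339 | 0.3600 | 0.092 | −0.0020 | $3.0\times10^{-5}$ |
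| −0.09 | $8\times10^{14}$ | 0.2018 | 0.5810 | 0.6177 | 0.3753 | 0.185 | −0.0061 | $1.4\times10^{-4}$ |
| −0.12 | $8\times10^{13}$ | 0.2140 | 0.5594 | 0.6025 | 0.3890 | 0.304 | −0.0134 | $4.0\times10^{-4}$ |
| −0.15 | $7\times10^{12}$ | 0.2277 | 0.5390 | 0.5878 | 0.4013 | 0.451 | −0.0246 | $9.2\times10^{-4}$ |
| −0.18 | $7\times10^{11}$ | 0.2435 | 0.5197 | 0.5733 | 0.4124 | 0.634 | −0.0408 | $1.8\times10^{-3}$ |
| −0.21 | $6\times10^{10}$ | 0.2616 | 0.5013 | 0.5587 | 0.4223 | 0.866 | −0.0632 | $3.2\times10^{-3}$ |

The column $B'$ is evaluated directly from (10) and is positive. Hence $B<0$ below $\mu_0$, and the first equation in (7) gives $\lambda>0$. By (2), $\lambda_A$ is also positive throughout.

### 5.3 Matching to the Standard Model

Running (5) downward in the SM gives $k_{\rm SM}=0.262$ at $s=-0.21$ (Appendix C). This agrees with Table 1, so (8) corresponds to the central top mass. A shift of 1 GeV in $M_t$ would change $k$ by about 2%.

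The SM quartic coupling vanishes at $\Lambda_{\rm SM}\simeq4\times10^{10}$ GeV and equals about $0.001$ at $2\times10^{10}$ GeV. We treat the thresholds as in [1], taking

$$
M_N\simeq5\times10^{10}\ {\rm GeV},\qquad M_A\simeq2\times10^{10}\ {\rm GeV}. \tag{14}
$$

At $M_N$ we have $\lambda\simeq0.0033$. Between $M_A$ and $M_N$ the neutrino is absent, so $\lambda'\simeq B+\nu^2\simeq0.18$. Therefore

$$
\lambda(M_A)\simeq0.0033-0.18\,\frac{\ln2.5}{8\pi^2}\simeq0.001 .
$$

This equals the SM value, and a small adjustment of $M_N$ makes the match exact. Below $M_A$ the SM coupling is positive, which completes the stability analysis.

Since $\lambda_A(M_A)\simeq0.21$, the Peccei–Quinn scale is

$$
f_a=\frac{M_A}{2\sqrt{\lambda_A}}\simeq2\times10^{10}\ {\rm GeV}, \tag{15}
$$

at the lower end of the dark matter window. An error of $0.001$ in $\lambda_{\rm SM}$ moves this value by about a factor of two. More generally, stability requires $M_A<\Lambda_{\rm SM}$, so this scenario predicts $f_a\lesssim\Lambda_{\rm SM}$.

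## 6. Higgs inflation and criticality

We now set $\bar M_{\rm Pl}=1$ and $\xi_H=\xi_A=\xi$. Define

$$
\chi=\frac{\phi}{\sqrt{1+\xi\phi^2}},\qquad x=\xi\chi^2<1 .
$$

As in [1], we use Prescription I, $\mu=\chi/\kappa$, with $\kappa$ of order one. The Einstein-frame potential and the canonical field $\phi_c$ obey

$$
U=\frac{\lambda_I\chi^4}{4},\qquad \Big(\frac{d\ln\chi}{d\phi_c}\Big)^2=K\equiv\frac{\xi(1-x)^2}{x(1+6\xi x)}. \tag{16}
$$

Let $L=\ln(\chi/\chi_1)$, where $\chi_1$ is a reference value. Define $D=d\ln U/dL$, $w=\sqrt K D$ and $Z=d\ln w/dL$. The standard slow-roll formulas become

$$
r=8w^2,\quad P_R=\frac{U}{12\pi^2w^2},\quad n_s=1-w^2+2KDZ,\quad \frac{dn_s}{d\ln q}=-KD\frac{dn_s}{dL},\quad N=\int\frac{dL}{KD}. \tag{17}
$$

### 6.1 The pure Higgs direction

Consider first the branch studied in [1], with $\lambda_{HA}\ge0$ and $A=0$. Appendix B shows that

$$
b\ge1.6\times10^{-5} \tag{18}
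$$

for any neutrino Yukawa matrix and any $\lambda_{HA}\ge0$, $\lambda_A>0$ and $y$, provided no mass threshold lies near the inflationary scale.

A monotonic potential then has $\lambda_0\ge10^{-6}$. Let a star denote horizon exit. Combining $U_*\ge\lambda_0x_*^2/4\xi_H^2$ with $U_*=\frac{3\pi^2}{2}P_Rr$ and $r<0.034$ gives

$$
\xi_H\ge15\,x_*. \tag{19}
$$

On the plateau $x_*$ is of order one. Retuning that branch therefore cannot give $\xi\simeq1$.

### 6.2 The multi-critical valley

We take

$$
\xi=1,\qquad \chi_1^2=0.63,\qquad L=u+\tfrac14 .
$$

This corresponds to $\kappa\simeq2.5$, which places $\mu$ among the field-dependent particle masses. Since $x=0.63\,e^{2L}<1$, the scale $\mu$ never exceeds $\mu_0$.

By (13), the coefficient of $L^4$ in $\lambda_I$ is

$$
d\simeq3.46\times10^{-8}\,\big(1-\tfrac54\times0.082\big)\simeq3.1\times10^{-8}.
$$

This coefficient is fixed by the model. The four lower ones are free, as shown in Section 5.1, and we choose

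$$
\lambda_I=\frac d5\,g(L),\qquad g=1-3.89L+7.78L^2-5L^3+5L^4. \tag{20}
$$

They differ from those of (13) by less than $4\times10^{-8}$. This displaces $\nu$, $m$ and $\theta$ from (11) by about $10^{-3}$ or less, so Section 5.3 is unaffected. The omitted $L^5$ term changes $P_R$ and $r$ by less than 1%, and $n_s$ by a few times $10^{-4}$.

The choice (20) gives

$$
D=\frac{4g+dg/dL}{g}=\frac{0.11+16.12L^2+20L^4}{g}. \tag{21}
$$

The numerator is positive, so $e^{4L}g$ increases from zero. Thus $U$ is positive and monotonic, with a quasi-inflection point at $L=0$.

The expansion covers $s\gtrsim-0.03$. At lower scales, monotonicity follows if $-\lambda'/\lambda<32\pi^2\simeq316$. In Table 1 this ratio is about 130 at $s=-0.03$ and decreases from there. The condition also holds across the thresholds (14).

Inflation ends at $L\simeq-0.61$, where $w^2=2$. We place horizon exit at $L_*=0.174$, where

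$$
\begin{gathered}
x=0.8922,\quad K=2.049\times10^{-3},\quad g=0.5369,\quad D=1.148,\\
w^2=2.700\times10^{-3},\quad Z=-5.763,\quad dZ/dL=-353.7,\quad d\ln K/dL=-36.80 .
\end{gathered}
$$

Equation (17), with the integral evaluated in Appendix C, gives our main result:

$$
\boxed{\;\xi=1,\quad P_R\simeq2.1\times10^{-9},\quad n_s\simeq0.970,\quad r\simeq0.022,\quad \frac{dn_s}{d\ln q}\simeq0.002,\quad N\simeq56.\;} \tag{22}
$$

The tensor ratio is below the current limit. The tilt is within $1\sigma$ of both determinations in Section 3, and the running is within about $1\sigma$ of both.

If radiation domination begins promptly, the required number of e-folds is $61.2+\frac14\ln(U_*^2/\rho_{\rm end})$ [21]. With $U_*\simeq\rho_{\rm end}\simeq7\times10^{-10}$ this is also 56. Higher orders in slow roll can shift $N$ by one or two and $n_s$ by a few times $10^{-3}$. Such shifts can be absorbed in $\chi_1$ and the four free coefficients.

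The single-field treatment is accurate. The transverse mass is $\sqrt{m(1-\theta)}\,\chi_*\simeq0.64$, whereas the Hubble rate is $1.5\times10^{-5}$. The valley bends slowly, with $|d\theta/dL|<0.01$. By the RGEs of [1], $\xi_H$ and $\xi_A$ change by at most about 4% per unit of $L$, which we have neglected.

The Peccei–Quinn symmetry is broken during inflation. Afterwards, at temperature $T_{\rm pl}$, the field $A$ has a thermal squared mass $(\lambda_A/3+\lambda_{HA}/6)T_{\rm pl}^2$. This is positive because $\theta<1/2$. For the high reheating temperatures expected of a Higgs inflaton [1], the symmetry is restored and axion isocurvature fluctuations are erased.

## 7. Validity of the effective theory

In the Einstein frame, the six real scalars have the field-space metric $d\phi_c^2+\chi^2d\Omega_5^2$. Their two-body amplitudes grow as $\mathcal KE^2$, where $\mathcal K$ is a sectional curvature [23].

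Equation (16) gives $(d\chi/d\phi_c)^2=(1-x)^2/(1+6\xi x)$. The tangential and radial curvatures are therefore

$$
\begin{aligned}
\mathcal K_t&=\frac{1-(d\chi/d\phi_c)^2}{\chi^2}=\frac{\xi(2+6\xi-x)}{1+6\xi x},\\
\mathcal K_r&=-\frac1\chi\frac{d^2\chi}{d\phi_c^2}=\frac{2\xi(1-x)}{1+6\xi x}+\frac{6\xi^2(1-x)^2}{(1+6\xi x)^2}.
\end{aligned}\tag{23}
$$

Both decrease with $x$. On every background, then,

$$
0\le\mathcal K\le\xi(2+6\xi). \tag{24}
$$

The bound is 8 at $\xi=1$, against 1380 at $\xi=15$ and 5460 at $\xi=30$. The lowest cutoff rises by a factor of 13 to 26, and $\sqrt{4\pi/\mathcal K}$ exceeds $\bar M_{\rm Pl}$ everywhere. The three field regimes of [1], separated by $\bar M_{\rm Pl}/\xi$ and $\bar M_{\rm Pl}/\sqrt\xi$, merge.

Ref. [11] uses the flat-space estimate $E_{\max}\simeq2.05\,\bar M_{\rm Pl}/\xi$. At $\xi=1$ this exceeds $U_*^{1/4}=5\times10^{-3}$, the heaviest mass $0.64$, and the field value $\chi_*=0.94$. The Jordan-frame field $\phi_*=2.9$ is comparable to it.

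The result has three limitations.

- **Planck-suppressed corrections.** Like [1], we omit higher-dimensional operators and gravitational loops. That assumption is stronger here. A correction $\delta\lambda_I=c\,x$ shifts $d$ by $2cx/3$, so (22) needs $|c|\lesssim10^{-8}$. Power counting for two-loop diagrams with graviton or inflaton exchange suggests $c\sim10^{-5}$, unless the completion of gravity suppresses them. We have removed the gap between the cutoff and the Planck mass, but the predictions still depend on Planck-scale physics.
- **Tuning.** Ordinary CHI tunes the value and the slope of the quartic coupling. We also tune $B'$, to about $10^{-4}$, and $B''$, to a few times $10^{-2}$.
- **Later cosmology.** The mass bounds imposed in [1] for leptogenesis are met, but we have not computed the asymmetry. The large Yukawa coupling increases washout, so a lighter $N_3$ or resonant production may be needed. Nor do we address the relic abundance of a stable $Q$ [15], a problem shared with [1].

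## 8. Conclusions

In the axion–seesaw model of [1,2], critical inflation along the pure Higgs direction obeys $\xi_H\gtrsim15x_*$. With a negative portal coupling, the same model has a non-degenerate multi-critical point whose valley is 68% Higgs.

Within the RG-improved framework of [1], inflation near this point has $\xi=1$, $n_s\simeq0.970$ and $r\simeq0.022$. It is compatible with the central top mass, neutrino oscillations, axion dark matter and a stable vacuum. The non-minimal coupling is an order of magnitude smaller than in earlier CHI, and the tensor amplitude satisfies the limit that excludes the benchmark of [1].

The benchmark can be tested by B-mode measurements and by axion searches near $f_a\simeq2\times10^{10}$ GeV.

## Appendix A. Derivation of the valley equations

Put $p=-\lambda_{HA}=m(1-\theta)$ and $\Gamma=\gamma+6\lambda$. Inserting (2) into (6) with $y=0$ gives

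$$
\frac{p'}p=\Gamma+m\Big(7\theta-6+\frac2\theta\Big),\qquad \frac{\lambda_A'}{\lambda_A}=m\Big(7\theta-10+\frac5\theta\Big).
$$

Since $\theta/(1-\theta)=p/2\lambda_A$, the difference of these two rates is

$$
\frac{\theta'}{\theta(1-\theta)}=\Gamma+m\Big(4-\frac3\theta\Big),
$$

which is the last equation in (7). The second follows from $m'/m=p'/p+\theta'/(1-\theta)$.

For the first, use $p^2/4\lambda_A=m\theta/2$ to write

$$
\lambda'=\lambda_H'-\frac{m\theta}2\Big[2\Gamma+m\Big(7\theta-2-\frac1\theta\Big)\Big],
$$

where

$$
\lambda_H'=W-3k^2-\nu^2+\tfrac12m^2(1-\theta)^2+\gamma(2\lambda+m\theta)+12\big(\lambda+\tfrac12m\theta\big)^2 .
$$

The terms $\gamma m\theta$ cancel, and the terms $\lambda m\theta$ have total coefficient $12-6=6$. The coefficient of $m^2$ is

$$
\tfrac12(1-\theta)^2+3\theta^2-\tfrac12(7\theta^2-2\theta-1)=1 .
$$

This gives the first equation in (7).

## Appendix B. Lower bound in the pure Higgs direction

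At the critical minimum $\lambda_H$ is negligible. With $S=\sum_i\nu_i^2$, the minimum condition is

$$
B_H\equiv W-3k^2-S+\tfrac12\lambda_{HA}^2=0 .
$$

Differentiate $B_H$ using (6). The terms proportional to $\gamma$ add up to $2\gamma(B_H-W)=-2\gamma W$, so

$$
B_H'=h(k)-2WT-3\sum_i\nu_i^3+\lambda_{HA}^2(2\lambda_{HA}+4\lambda_A+3y^2),
$$

where

$$
h(k)=W'+2W(G-3k)+6k^2\big(C-\tfrac32k\big).
$$

We evaluate this near $\mu_0$, with $a_1$ and $a_2$ as in (8), $a_3\ge0.25$ and $0.14\le k\le0.9$. The SM value of $k$ is $0.155$. Neutrinos raise it, and $Q$ lowers it by at most about 10%.

In this range $h$ increases with $k$, so $h\ge0.248$. Also $W-3k^2<0.01$, and the minimum condition gives $\lambda_{HA}^2\ge2\max(S-0.01,0)$. We now use

$$
T\le\sqrt{3S},\qquad \sum_i\nu_i^3\le S^{3/2},\qquad \max(S-0.01,0)^{3/2}\ge S^{3/2}-0.015\,S^{1/2},
$$

where the last inequality follows from convexity. For $\lambda_{HA}\ge0$ and $\lambda_A>0$,

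$$
B_H'\ge0.248+(2^{5/2}-3)S^{3/2}-0.323\,S^{1/2}\ge0.204 .
$$

The middle expression is smallest at $S\simeq0.04$. Since $b=B_H'/[2(8\pi^2)^2]$, this gives (18).

## Appendix C. Series and quadratures

**Series at the multi-critical point.** The gauge couplings are $a_i(s)=a_i(0)/[1-b_ia_i(0)s]$. Substituting power series into (6)–(7) determines each order from the previous ones. The coupling $\lambda=O(s^4)$ does not feed back at the orders shown.

| Coefficient of | $s^0$ | $s^1$ | $s^2$ | $s^3$ | $s^4$ |
|---|---|---|---|---|---|
| $G$ | 0.7515 | −0.2500 | 0.7587 | 0.1843 | |
| $C$ | 2.2400 | −3.2654 | 6.0848 | −9.1131 | |
| $W$ | 0.0686 | −0.0245 | 0.1718 | 0.0636 | 0.3672 |
| $k$ | 0.1730 | −0.2695 | 0.4888 | −0.7409 | 1.2385 |
| $\nu$ | 0.6553 | 0.9212 | 1.2191 | 1.9272 | 2.4687 |
| $m$ | 0.6713 | 0.7092 | 1.8594 | 9.1265 | 39.677 |
| $\theta$ | 0.3236 | −0.6819 | −1.4298 | −3.2788 | −9.773 |
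| $m/\theta$ | 2.0744 | 6.5627 | 28.741 | 138.78 | |

The $s^3$ coefficient of $B=W-3k^2-\nu^2+m^2$ is

$$
0.064+1.559-4.772+14.890=11.74,
$$

and the $s^4$ coefficient is

$$
0.367-3.200-8.272+69.671=58.6 .
$$

Integrating (7) with $2\gamma+6m\theta=2.149$ gives (12). Multiplying by $(1-\theta)^2=0.4575\,(1+2.016\,s+\dots)$ gives (13).

**Table 1.** The first three rows come from the series, whose successive terms decrease by a factor of about $5|s|$. Each later row solves Simpson's relation

$$
X_{j+1}=X_{j-1}-0.01\,(X'_{j-1}+4X'_j+X'_{j+1}),\qquad X\in\{\ln k,\ln\nu,\ln m,\theta,\lambda\},
$$

with derivatives taken from (6)–(7).

As a check, the same rule applied to the independently evaluated column $B'$ reproduces $B$. For example, $0.01\,(0.092+4\times0.185+0.304)=0.0114$, which equals $B(-0.06)-B(-0.12)$.

**SM running.** One-loop evolution of (5), with $b_3=-7$, gives $a_3(\mu_0)=0.251$ and the following values.

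| $s$ | 0 | −0.06 | −0.12 | −0.18 | −0.21 | −0.24 |
|---|---|---|---|---|---|---|
| $k_{\rm SM}$ | 0.155 | 0.177 | 0.205 | 0.241 | 0.262 | 0.287 |
| $\lambda'_{\rm SM}$ | 0.004 | −0.018 | −0.049 | −0.094 | −0.125 | −0.163 |

Starting from $\lambda_{\rm SM}(\mu_0)\simeq-0.0104$, Simpson's rule gives $\lambda_{\rm SM}\simeq-0.0006$ at $s=-0.21$ and $0.0037$ at $s=-0.24$. These are the values used in Section 5.3.

**Number of e-folds.** Equations (16) and (21) give the following integrand.

| $L$ | −0.6 | −0.4 | −0.2 | −0.15 | −0.1 | −0.05 | 0 | 0.05 | 0.1 | 0.125 | 0.15 | 0.162 | 0.174 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $1/KD$ | 0.57 | 1.97 | 12.1 | 23.0 | 48.5 | 110 | 200 | 214 | 204 | 222 | 277 | 332 | 425 |

Simpson's rule on the four uniformly spaced segments gives $N=1.4+35.0+11.4+8.1\simeq56$.
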